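\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Sph}{{\mathbb{S}}}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\KG}{{\mathbf{KK}}^{\Gamma}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\CN}{{\mathcal{N}}}
\newcommand{\CO}{{\mathcal{O}}}

\title[Virtual splitting for Kirchberg algebras]{Virtual splitting
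of the classification functor for Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 46L55;
 Secondary 19K35, 20H05, 46L40, 46L80, 55P42.}

\begin{document}

\begin{abstract}
Let $A$ be a Kirchberg algebra which satisfies the
Universal Coefficient Theorem and has finitely generated K-theory.
We prove that $\Aut (A) \to \Aut (K_* (A))$ splits
over an explicit congruence subgroup of finite index.
There is no restriction on the class of the identity,
and it is enough that the K-groups have finite rank and finite torsion.
If they are torsion free, of rank at most $n$, and divisible by $n!$,
then the map splits over the whole group.

For K-groups of arbitrary rank, we give an integer $m_d$,
depending only on $d$, with the following property.
An action of a countable group of cohomological dimension $d$
on torsion free K-theory lifts to the algebra
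whenever it is trivial modulo $m_d$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

By a UCT Kirchberg algebra we mean a separable nuclear C*-algebra
which is simple and purely infinite
and satisfies the Universal Coefficient Theorem.
For such an algebra $A$, we write $\Aut (K_* (A))$ for the group
of graded automorphisms of $K_* (A)$,
required to fix $[1_A]$ when $A$ is unital.
We prove that if $K_* (A)$ is finitely generated,
then a subgroup of finite index in $\Aut (K_* (A))$
lifts to a group of automorphisms of $A$.
Consequently every action of every group on $K_* (A)$
lifts after restriction to a subgroup of finite index.

The background is the theorem of Kirchberg and Phillips
(\cite{Kr}; Theorem~4.2.4 of~\cite{Ph}).
For two UCT Kirchberg algebras which are both unital or both nonunital,
every graded isomorphism of the K-groups,
preserving the class of the identity in the unital case,
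comes from an isomorphism of the algebras.
In particular, $\Aut (A) \to \Aut (K_* (A))$ is surjective.

Elliott's question, recorded in~\cite{BKP},
is how nearly the classification functor has a right inverse.
Example~1.1 of~\cite{BKP} rules out a right inverse
defined on all homomorphisms.
On isomorphisms, the question becomes what Katsura~\cite{Ka} calls the
splitting problem: does $\Aut (A) \to \Aut (K_* (A))$ have a section?
Most of what is known concerns finite subgroups.
Benson, Kumjian, and Phillips~\cite{BKP} lift automorphisms of order two
when $[1_A] = 0$, and Spielberg~\cite{Sp} lifts automorphisms of prime order.
Katsura~\cite{Ka} lifts actions of finite groups with cyclic Sylow subgroups,
and obtains a section for a few special algebras.
There are further results for algebras absorbing a suitable UHF algebra
(\cite{BS}, \cite{Kt}).
For torsion free amenable groups,
the work of Meyer~\cite{Me} and of Gabe and Szab\'{o}~\cite{GS}
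describes outer actions on stable Kirchberg algebras
in terms of bundles over the classifying space.
One must then still decide whether a bundle with given monodromy exists.

Our main result, Theorem~\ref{Main}, is as follows.
Suppose that $K_0 (A)$ and $K_1 (A)$ have rank at most $n$,
and that their torsion subgroups are annihilated by the positive integer $e$.
Set
\[
m = e \prod_{p \leq n} p^{n^2},
\]
the product being over primes.
Then there is a section over the group of all automorphisms
which are trivial on $K_* (A) / m K_* (A)$.
The groups lifted here include congruence subgroups of $\GL_n (\Z)$,
and also groups which are not finitely generated
and have infinite cohomological dimension.
The theorem applies, for instance, to all purely infinite simple
Cuntz--Krieger algebras.
When the K-groups are torsion free and divisible by $n!$,
the congruence condition is empty,
and we get a positive solution of the splitting problem itself.
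A second result, Theorem~\ref{MainCd}, allows infinite rank.
There the level depends on the cohomological dimension
of the acting group instead of the rank.

The method is to construct a Moore spectrum
with a homotopy coherent action of the group,
and to convert it to an honest action on a C*-algebra.
The first step is a stable form of Steenrod's problem
on equivariant Moore spaces.
Its obstructions (compare~\cite{Ck}) are torsion classes in group cohomology.
This alone does not produce a subgroup of finite index.
There may be infinitely many obstructions, involving infinitely many primes,
and a class with finite coefficients on an arithmetic group
can survive on every subgroup of finite index~\cite{De}.
We use three observations.
The first Postnikov invariants of the sphere have finite order
(compare~\cite{Ar}), so the first stages of the construction
depend only on the module modulo $m$.
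At a fixed prime $p$, the later obstructions come from a $p$-adic Lie group,
and vanish above its dimension.
Finally, all primes larger than the rank can be treated at once,
by splitting a classifying space stably with power maps
in the manner of~\cite{Ho}.
For the second step we use the $\infty$-categorical form of equivariant
KK-theory~\cite{BEL}, a variant of the Dirac morphism of~\cite{MN},
and two constructions from~\cite{BKP}.

We do not settle the splitting problem for general $A$,
and we do not claim that our levels are best possible.
Moore spectra alone cannot remove the congruence condition,
because of Carlsson's counterexample to Steenrod's problem~\cite{Cs}.

Section~\ref{Sec:Moore} contains the construction of the spectra.
In Section~\ref{Sec:Real} we realize them by actions on nuclear C*-algebras,
with an invariant projection in a prescribed class.
The theorems on Kirchberg algebras are proved in Section~\ref{Sec:PI},
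together with an application to equivariant K-theory for tori.
Section~\ref{Sec:Ex} treats ranks two and three.

\section{Moore spectra with group actions}\label{Sec:Moore}

In this section $\Gm$ is any discrete group,
and $p$ always denotes a prime.

\begin{ntn}\label{Spectra}
A $\Gm$-spectrum is a functor from $B \Gm$
to the $\infty$-category of spectra.
Limits and colimits are homotopy limits and colimits,
and are computed on underlying spectra.
We write $[X, Y]^{\Gm}$ for the group of homotopy classes
of maps of $\Gm$-spectra,
and $H_i (Y)$ for the integral homology of the underlying spectrum.
The sphere spectrum $\Sph$ carries the trivial action.
For a $\Z [\Gm]$-module $C$, we let $H C$ be the
Eilenberg--Mac Lane $\Gm$-spectrum.
Then $[Y, \Sigma^q H C]^{\Gm}$ is the group of morphisms,
in the derived category of $\Z [\Gm]$,
from the chain complex of $Y$ to $C [q]$.
In particular, $[\Sph, \Sigma^q H C]^{\Gm} = H^q (\Gm; C)$,
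and for connective $Y$ we have
$[Y, H C]^{\Gm} = \Hom_{\Gm} (H_0 (Y), C)$.

For an abelian group $M$, we let $\Sph M$ be a Moore spectrum for $M$,
with no group action.
We write $\tau_{\leq j}$ and $\tau_{[1, j]}$ for Postnikov truncations.
The rank of $M$ is $\dim_{\Q} (M \otimes \Q)$.
For $r \geq 1$, set
\[
m_r = \prod_{2 p - 2 \leq r} p^{r - 2 p + 3}.
\]
Thus $m_1 = 1$, $m_2 = 2$, $m_3 = 4$, and $m_4 = 24$.
\end{ntn}

\begin{dfn}\label{Realization}
Let $M$ be a $\Z [\Gm]$-module and let $u \in M$ be $\Gm$-invariant.
A \emph{spectrum over $(M, u)$} is a connective $\Gm$-spectrum $Y$,
together with an isomorphism of modules $H_0 (Y) \cong M$
and a map of $\Gm$-spectra $\Sph \to Y$ which sends $1$ to $u$ on $H_0$.
We call this map the \emph{unit}.
If also $H_i (Y) = 0$ for all $i > 0$,
we call $Y$ a \emph{realization} of $(M, u)$.
\end{dfn}

Unwanted homology will be removed one degree at a time.

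\begin{lem}\label{Kill}
Let $R$ be $\Z$ or $\Z_{(p)}$, and let $r \geq 1$.
Let $Y$ be a connective $\Gm$-spectrum with
$H_i (Y) \otimes R = 0$ for $1 \leq i \leq r$,
and set $C = H_{r + 1} (Y) \otimes R$.
Suppose that $f \colon Y \to \Sigma^{r + 1} H C$ induces
the canonical map on $H_{r + 1}$.
Let $Y'$ be the fiber of $f$.
Then $Y' \to Y$ is an isomorphism on $\pi_i$ for $i < r$,
and $H_i (Y') \otimes R = 0$ for $1 \leq i \leq r + 1$.
\end{lem}

\begin{proof}
The first statement is clear.
The map $\Sph C \to H C$ is bijective on $\pi_0$ and surjective on $\pi_1$,
so $H_1 (H C) = 0$.
Therefore there is an exact sequence
\[
0 \longrightarrow H_{r + 1} (Y') \longrightarrow H_{r + 1} (Y)
\stackrel{f_*}{\longrightarrow} C \longrightarrow H_r (Y')
\longrightarrow H_r (Y) \longrightarrow 0,
\]
and $H_i (Y') \cong H_i (Y)$ for $i < r$.
After tensoring with $R$, the map $f_*$ is an isomorphism.
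\end{proof}

We start from a truncation of the sphere.
Since $\Sph \to \tau_{\leq r - 1} \Sph$ is $r$-connected,
we have $H_i (\tau_{\leq r - 1} \Sph) = 0$ for $1 \leq i \leq r$.
The same holds with any Moore spectrum in place of $\Sph$.

\begin{lem}\label{Order}
Let $r \geq 1$, and let
$k \colon H \Z \to \Sigma \tau_{[1, r - 1]} \Sph$
be the map whose fiber is $\tau_{\leq r - 1} \Sph$.
Then $m_r k = 0$.
\end{lem}

\begin{proof}
By Cartan's computation~\cite{Ct}, for $q > 0$ the group $H_q (H \Z)$
is a finite direct sum of cyclic groups of prime order,
and the order $p$ occurs only if $2 p - 2 \leq q$.
So for $q \geq 2$ and any abelian group $C$, the group
\[
H^q (H \Z; C) \cong
\Hom (H_q (H \Z), C) \oplus \Ext (H_{q - 1} (H \Z), C)
\]
is annihilated by $\rho_q = \prod_{2 p - 2 \leq q} p$.
Set $W = \Sigma \tau_{[1, r - 1]} \Sph$.
The Postnikov tower of $W$ filters $[H \Z, W]$ by subquotients
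of the groups $H^q (H \Z; \pi_q (W))$ for $2 \leq q \leq r$.
Thus $[H \Z, W]$ is annihilated by $\rho_2 \cdots \rho_r = m_r$.
\end{proof}

\begin{lem}\label{Factor}
Let $r \geq 1$ and let $m$ be a positive multiple of $m_r$.
Let $M$ be an abelian group whose $p$-primary torsion
is annihilated by $m$ for every $p$ dividing $m_r$.
Then the map
$k_M \colon H M \to \Sigma \tau_{[1, r - 1]} \Sph M$
with fiber $\tau_{\leq r - 1} \Sph M$
factors through $H M \to H (M / m M)$.
\end{lem}

\begin{proof}
For $i > 0$, the finite group $\pi_i (\Sph)$ has $p$-torsion
only if $i \geq 2 p - 3$.
So the homotopy groups of $\tau_{[1, r - 1]} \Sph M$
are annihilated by a power of $m_r$.
Inverting all primes which do not divide $m_r$
therefore leaves the codomain of $k_M$ unchanged,
and we may assume that these primes are invertible on $M$.
Now $m$ annihilates the torsion subgroup $T$.
A torsion subgroup of finite exponent is a direct summand,
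so $M = L \oplus T$ with $L$ torsion free.
We have $k_M = k_L \vee k_T$ and $M / m M = L / m L \oplus T$,
so it remains to factor $k_L$.

Since $L$ is flat, smashing with $\Sph L$
tensors homotopy groups with $L$.
Thus $k_L = \id_{\Sph L} \wedge k$.
By Lemma~\ref{Order}, the map $k$ factors through the cofiber
$H (\Z / m \Z)$ of multiplication by $m$ on $H \Z$.
Smash this factorization with $\Sph L$.
\end{proof}

\begin{thm}\label{MooreCd}
Let $d \geq 1$, and suppose $\Gm$ has cohomological dimension at most $d$.
Let $m$ be a positive multiple of $m_d$.
Let $M$ be a $\Z [\Gm]$-module such that $\Gm$ acts trivially on $M / m M$,
and such that $m$ annihilates the $p$-primary torsion of $M$
for every $p$ dividing $m_d$.
Then $(M, u)$ has a realization for every invariant $u \in M$.
\end{thm}

\begin{proof}
Set $W = \Sigma \tau_{[1, d - 1]} \Sph M$, and let
$\kappa \colon H (M / m M) \to W$ be the factorization
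from Lemma~\ref{Factor}.
Give $W$ the trivial action.
Since the action on $M / m M$ is trivial,
$\kappa$ is then a map of $\Gm$-spectra.
Let $Y_d$ be the fiber of the equivariant composite
\[
H M \longrightarrow H (M / m M) \stackrel{\kappa}{\longrightarrow} W.
\]
Its underlying spectrum is $\tau_{\leq d - 1} \Sph M$.
So $H_0 (Y_d) = M$ as a module, and $H_i (Y_d) = 0$ for $1 \leq i \leq d$.

The element $u$ defines an equivariant map $\Sph \to H M$.
The composite $\Sph \to H (M / m M)$ is determined by its effect on $H_0$,
and hence is a map of spectra equipped with the trivial equivariant structure.
Its composite with $\kappa$ thus comes from $\pi_0 (W) = 0$.
Therefore $\Sph \to H M$ lifts to $Y_d$,
making $Y_d$ a spectrum over $(M, u)$.

Suppose that $r \geq d$, and that $Y_r$ is a spectrum over $(M, u)$
with $H_i (Y_r) = 0$ for $1 \leq i \leq r$.
Set $C = H_{r + 1} (Y_r)$.
The chain complex of $Y_r$, truncated above degree $r + 1$,
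is an extension of $M$ by $C [r + 1]$,
classified by an element of $\Ext_{\Z [\Gm]}^{r + 2} (M, C)$.
This group is zero.
Indeed, tensoring with a projective resolution of $\Z$
shows that a module which is free over $\Z$
has projective dimension at most $d$,
so that every module has projective dimension at most $d + 1$.
The extension therefore splits,
which gives a map $f$ as in Lemma~\ref{Kill}, with $R = \Z$.
Let $Y_{r + 1}$ be its fiber.
The composite of $f$ with the unit lies in $H^{r + 1} (\Gm; C) = 0$,
so the unit lifts to $Y_{r + 1}$.

Let $Y$ be the limit of the resulting tower.
The units are compatible, and lift to a map $\Sph \to Y$.
The map $Y \to Y_r$ is an isomorphism on $\pi_i$ for $i < r$,
hence on $H_i$ for $i < r - 1$.
So $Y$ is a realization.
\end{proof}

We now replace the bound on cohomological dimension by a bound on the rank.
Large and small primes need different arguments.

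\begin{lem}\label{Large}
Let $n \geq 1$, let $L$ be a $\Z [\Gm]$-module
which is torsion free of rank at most $n$ as an abelian group,
and let $u \in L$ be invariant.
Then there is a spectrum $Y^{(0)}$ over $(L, u)$ such that, for all $i > 0$:
\begin{itemize}
\item[(1)]
$\pi_i (Y^{(0)}) \otimes \Z_{(p)} = 0$ for $p \leq n$.
\item[(2)]
$H_i (Y^{(0)}) \otimes \Z_{(p)} = 0$ for $p > n$.
\end{itemize}
\end{lem}

\begin{proof}
Set $R = \Z [1 / n!]$.
The classifying space $B L$ is a pointed $\Gm$-space,
with $H_i (B L) = \Lambda^i L$.
Let $X$ be the $\Gm$-spectrum obtained from
$\Sigma^{-1} \Sigma^{\infty} B L$ by inverting $n!$.
Then $H_{i - 1} (X) = \Lambda^i L \otimes R$ for $1 \leq i \leq n$,
and there is no other homology.
Multiplication by $l$ on $L$ commutes with $\Gm$,
and induces a map $\psi_l \in [X, X]^{\Gm}$ which acts as $l^i$
on $H_{i - 1} (X)$.
Define
\[
\varepsilon = \sum_{l = 1}^n \frac{(-1)^{l - 1}}{l} \binom{n}{l} \psi_l
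  \in [X, X]^{\Gm}.
\]
We have $\sum_{l = 0}^n (-1)^l \binom{n}{l} g (l) = 0$
for every polynomial $g$ of degree less than $n$.
Taking $g (l) = l^{i - 1}$, we see that $\varepsilon$
is the identity on $H_0 (X)$ and zero on all other homology groups.
So the colimit $X'$ of
\[
X \stackrel{\varepsilon}{\longrightarrow}
X \stackrel{\varepsilon}{\longrightarrow}
X \stackrel{\varepsilon}{\longrightarrow} \cdots
\]
is connective, with homology $L \otimes R$ concentrated in degree zero.
The equivariant homomorphism $\Z \to L$ sending $1$ to $u$
induces $S^1 \simeq B \Z \to B L$, and hence a unit $\Sph \to X \to X'$.

Let $Y^{(0)}$ be the pullback of $X' \to H (L \otimes R) \leftarrow H L$.
The units of $X'$ and $H L$ agree in $H (L \otimes R)$,
so $Y^{(0)}$ is a spectrum over $(L, u)$.
For $i > 0$ we have
$\pi_i (Y^{(0)}) = \pi_i (X') = \pi_i (\Sph) \otimes L \otimes R$,
which gives~(1).
The map $Y^{(0)} \to X'$ is an equivalence after inverting $n!$,
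which gives~(2).
\end{proof}

For the small primes we use the theorem of Lazard and Serre
(\cite{Lz}, \cite{Se}) that a torsion free compact $p$-adic Lie group
of dimension $N$ has $p$-cohomological dimension $N$.
It follows that, for every closed subgroup,
continuous cohomology with discrete $p$-primary coefficients
vanishes in degrees greater than $N$.

\begin{lem}\label{Small}
Let $n$, $L$, and $u$ be as in Lemma~\ref{Large}.
Let $p \leq n$, set $c = n^2$,
and suppose that $\Gm$ acts trivially on $L / p^c L$.
Then there is a spectrum $Y^{(p)}$ over $(L, u)$ such that, for all $i > 0$:
\begin{itemize}
\item[(1)]
$\pi_i (Y^{(p)})$ is a finite $p$-group.
\item[(2)]
$H_i (Y^{(p)}) \otimes \Z_{(p)} = 0$.
\end{itemize}
\end{lem}

\begin{proof}
For $a \geq c$, let $G_a$ be the image of $\Gm$
in the finite group $\Aut (L / p^a L)$,
and set $G = \varprojlim G_a$.
The $p$-adic completion of $L$ is a free module of rank at most $n$
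over the $p$-adic integers.
Its automorphisms which are trivial modulo $p^c$ form
a compact $p$-adic Lie group of dimension at most $c$,
and this group is torsion free since $c \geq 4$.
It contains $G$ as a closed subgroup.
So
\begin{equation}\label{Eq:Vanish}
H^s_{\mathrm{cts}} (G; N) = 0
\quad {\mbox{for $s > c$ and every discrete $p$-primary $G$-module $N$.}}
\end{equation}

To make use of this, we arrange that each stage of the construction
is pulled back from a finite quotient.
By a \emph{finite model} we mean an integer $a \geq c$
and a $G_a$-spectrum $Z_a$ over $(L / p^a L, \, u + p^a L)$
whose homotopy groups are finite $p$-groups, almost all zero.
Given a finite model and $b \geq a$, form the pullbacks
\[
Z_b = Z_a \times_{H (L / p^a L)} H (L / p^b L)
\quad {\mbox{and}} \quad
Z = Z_a \times_{H (L / p^a L)} H L.
\]
Then $Z_b$ is a $G_b$-spectrum, $Z$ is a $\Gm$-spectrum over $(L, u)$,
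and the units are compatible.
We say that the model has \emph{order $r$} if
$H_i (Z) \otimes \Z_{(p)} = 0$ for $1 \leq i \leq r$.

There is a finite model of order $c$.
To see this, take $r = c$ in Lemma~\ref{Order}.
The composite
$H \Z \to \Sigma \tau_{[1, c - 1]} \Sph_{(p)}$
of $k$ with localization is annihilated by the $p$-part of $m_c$,
which divides $p^c$.
So it factors through $H (\Z / p^c \Z)$.
Smashing with $\Sph L$, we get a map
\[
H (L / p^c L) \longrightarrow
 \Sph L \wedge \Sigma \tau_{[1, c - 1]} \Sph_{(p)}.
\]
Let $Z_c$ be its fiber.
The group $G_c$ is trivial, so $Z_c$ has a unit and is a finite model.
The associated spectrum $Z$ agrees with $\tau_{\leq c - 1} \Sph L$
after localization at $p$, so the model has order $c$.

Now suppose we have a finite model $Z_a$ of order $r \geq c$.
Set $C = H_{r + 1} (Z) \otimes \Z_{(p)}$.
The fiber of $Z \to H L$ has finite homology groups,
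and $H_i (H L) = L \otimes H_i (H \Z)$ is finite for $i > 0$.
Thus $H_i (Z)$ is finite for $i > 0$, and $C$ is a finite $p$-group.
For $b \geq a$ there are compatible cofiber sequences
\[
H (p^b L) \longrightarrow Z \longrightarrow Z_b.
\]
If we identify each $p^b L$ with $L$,
the transition maps $H (p^{b + 1} L) \to H (p^b L)$
become multiplication by $p$.
This has two consequences.
First, $H_{r + 1} (H (p^b L)) \to C$ is zero for large $b$.
So $C$ embeds in $H_{r + 1} (Z_b) \otimes \Z_{(p)}$,
and $\Gm$ acts on $C$ through $G_b$.
We consider only such $b$ from now on.
Second, $\varinjlim_b H^t (H (p^b L); C) = 0$ for all $t$, whence
\[
\varinjlim_b H^t (Z_b; C) \cong H^t (Z; C).
\]

For each $b$ there is a first quadrant spectral sequence
\[
H^s (G_b; H^t (Z_b; C)) \Longrightarrow [Z_b, \Sigma^{s + t} H C]^{G_b}.
\]
Their direct limit is a first quadrant spectral sequence
\[
E_2^{s, t} = H^s_{\mathrm{cts}} (G; H^t (Z; C))
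\Longrightarrow \varinjlim_b \, [Z_b, \Sigma^{s + t} H C]^{G_b}.
\]
Since $L$ is torsion free and $C$ is finite, $\Ext_{\Z} (L, C) = 0$.
Because the model has order $r$, it follows that
$H^t (Z; C) = 0$ for $1 \leq t \leq r$,
and that $H^{r + 1} (Z; C) = \Hom (C, C)$.
The only differential which could be nonzero on
$\id_C \in E_2^{0, r + 1}$ therefore has codomain $E_2^{r + 2, 0}$,
and this group is zero by~(\ref{Eq:Vanish}).
So for some $b$ there is a map of $G_b$-spectra
$f \colon Z_b \to \Sigma^{r + 1} H C$
whose composite with $Z \to Z_b$ induces the canonical map
$H_{r + 1} (Z) \to C$.

The composite of $f$ with the unit of $Z_b$
is an element of $H^{r + 1} (G_b; C)$.
By~(\ref{Eq:Vanish}) again, we may increase $b$ so that this element is zero.
Then the unit lifts to the fiber $Z_b'$ of $f$,
and $Z_b'$ is a finite model.
Its associated $\Gm$-spectrum $Z'$ is the fiber of
$Z \to Z_b \to \Sigma^{r + 1} H C$.
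By Lemma~\ref{Kill}, the new model has order $r + 1$,
and the unit preserving map $Z' \to Z$
is an isomorphism on $\pi_i$ for $i < r$.

By induction we get a tower of spectra over $(L, u)$,
in which each homotopy group is eventually constant.
As in the proof of Theorem~\ref{MooreCd},
its limit $Y^{(p)}$ has the required properties.
\end{proof}

\begin{thm}\label{MooreRank}
Let $n$ and $e$ be positive integers,
and set $m = e \prod_{p \leq n} p^{n^2}$.
Let $M$ be a $\Z [\Gm]$-module which, as an abelian group,
has rank at most $n$ and has torsion subgroup annihilated by $e$.
Suppose that $\Gm$ acts trivially on $M / m M$.
Then $(M, u)$ has a realization for every invariant $u \in M$.
\end{thm}

\begin{proof}
Write $M = L \oplus T$ as abelian groups, with $T$ the torsion subgroup.
For $\gm \in \Gm$, the range of $\gm - 1$ is contained in $m M = m L$.
So $L$ is a submodule, and the actions on $L / m L$ and on $T$ are trivial.
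The spectrum $\Sph T$ with the trivial action
realizes $T$, with any distinguished element.
Realizations can be added, so we may assume that $M = L$.

Let $Y$ be the fiber product over $H L$ of the spectrum $Y^{(0)}$
of Lemma~\ref{Large} and the spectra $Y^{(p)}$, for $p \leq n$,
of Lemma~\ref{Small}.
All the units lift the same map $\Sph \to H L$,
so $Y$ is a spectrum over $(L, u)$.
Fix a prime $q$.
By Part~(1) of the two lemmas, after localization at $q$
all factors but one become equivalent to $H (L \otimes \Z_{(q)})$.
The remaining factor is $Y^{(q)}$ if $q \leq n$, and $Y^{(0)}$ if $q > n$.
Part~(2) of the appropriate lemma now gives
$H_i (Y) \otimes \Z_{(q)} = 0$ for $i > 0$.
Since $q$ is arbitrary, $Y$ is a realization.
\end{proof}

\section{Realization by nuclear C*-algebras}\label{Sec:Real}

From now on, $\Gm$ is countable,
and a $\Gm$-algebra is a separable C*-algebra with an action of $\Gm$.
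In this section we pass from spectra to $\Gm$-algebras.
No amenability assumption is needed.

We use Theorems~1.3--1.5 of~\cite{BEL}.
Let $\KG$ be the $\infty$-category obtained from $\Gm$-algebras
by inverting the equivariant homomorphisms which are $KK^{\Gm}$-equivalences.
It is stable, it has countable colimits,
and its homotopy category is the triangulated Kasparov category of~\cite{MN}.
The functor from $\Gm$-algebras to $\KG$ preserves countable direct sums.
It takes extensions with an equivariant completely positive contractive section
(equivariantly semisplit extensions) to fiber sequences,
and it inverts $A \otimes K (H) \to A \otimes K (H')$
for inclusions $H \subset H'$ of nonzero separable $\Gm$-Hilbert spaces.
Any functor to a stable $\infty$-category which preserves zero
and has these last two properties induces an exact functor on $\KG$.

In particular, the K-theory spectrum of the underlying algebra,
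with its induced action, gives an exact functor $\bK$
from $\KG$ to $\Gm$-spectra.
We have $\pi_* (\bK (A)) = K_* (A)$ as $\Z [\Gm]$-modules,
and $\bK (\C) = KU$.
This functor preserves countable sums, and hence all countable colimits.

The following lemma is a standard consequence of the methods
of~\cite{Me0} and~\cite{Th}.
We give the construction because we need the invariant summand.

\begin{lem}\label{Extension}
Let $A$ and $B$ be $\Gm$-algebras, and let $x \in KK_1^{\Gm} (A, B)$.
Then there are a countably generated equivariant Hilbert $B$-module $E$,
containing $B$ as an invariant direct summand,
and an equivariantly semisplit extension
\[
0 \longrightarrow K (E) \longrightarrow D
\longrightarrow A \otimes K (l^2 (\Gm)) \longrightarrow 0,
\]
whose class is $x$ under the Morita equivalences of the two ends
with $B$ and $A$.
\end{lem}

\begin{proof}
Represent $x$ by an odd equivariant Kasparov module $(E_0, \ph, F)$.
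After the usual doubling, we may assume that $F = F^*$ and $F^2 = 1$.
Give $l^2 (\Gm, E_0)$ the diagonal action,
and let $\psi = \ph \otimes \id$ be the representation of
$A \otimes K (l^2 (\Gm))$ on it.
Define $(F' \xi) (\gm) = \gm F \gm^{-1} \xi (\gm)$.
Then $F'$ is an invariant selfadjoint unitary.
For $a \in A$ and a matrix unit $e_{\gm, \eta}$, the operator
\[
(F' - F \otimes 1) \psi (a \otimes e_{\gm, \eta})
 = (\gm F \gm^{-1} - F) \ph (a) \otimes e_{\gm, \eta}
\]
is compact.
So $(l^2 (\Gm, E_0), \psi, F')$ also represents $x$.

Set $P = \frac{1}{2} (1 + F')$ and $E = P l^2 (\Gm, E_0) \oplus B$,
and define $\sigma (a) = P \psi (a) P \oplus 0$.
Take
\[
D = \{ (a, b) \in (A \otimes K (l^2 (\Gm))) \oplus L (E) \colon
  b - \sigma (a) \in K (E) \}.
\]
This is the extension associated to our Kasparov module,
with a degenerate summand added,
and $a \mapsto (a, \sigma (a))$ is the required section.
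\end{proof}

\begin{lem}\label{Closed}
Let $\CN$ be the class of objects of $\KG$
which are equivalent to a $\Gm$-algebra whose underlying algebra
is nuclear and satisfies the Universal Coefficient Theorem.
Then $\CN$ is closed under shifts and countable colimits.
\end{lem}

\begin{proof}
Nuclearity, together with the Universal Coefficient Theorem,
is preserved by suspensions, countable direct sums,
stable isomorphisms, and extensions.
Using Bott periodicity, we see that $\CN$ is closed
under shifts and countable sums.
The connecting morphism of an equivariantly semisplit extension
is, up to sign, its $KK_1^{\Gm}$-class.
So Lemma~\ref{Extension} shows that $\CN$ is closed under fibers,
and hence cofibers.
Every countable colimit is built from countable sums and cofibers.
\end{proof}

\begin{prp}\label{ExistAlg}
Let $M_0$ and $M_1$ be countable $\Z [\Gm]$-modules,
and let $u \in M_0$ be invariant.
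Suppose that $(M_0, u)$ and $(M_1, 0)$ have realizations.
Then there are a nuclear $\Gm$-algebra $D$
satisfying the Universal Coefficient Theorem,
a nonzero invariant projection $q \in D$,
and an isomorphism of graded $\Z [\Gm]$-modules $M_* \to K_* (D)$
which sends $u$ to $[q]$.
\end{prp}

\begin{proof}
Let $Y_0$ and $Y_1$ be the realizations.
Set $Y = Y_0 \vee \Sigma Y_1$, with the unit $\Sph \to Y$ coming from $Y_0$.
The underlying spectrum of $Y_j$ is the cofiber of a map
between countable wedges of copies of $\Sph$ which is injective on $\pi_0$.
So the natural map $\pi_* (KU) \otimes \pi_0 (Y_j) \to \pi_* (KU \wedge Y_j)$
is an isomorphism.
Thus $\pi_j (KU \wedge Y) \cong M_j$ as modules, for $j = 0, 1$.

Regard $c_0 (\Gm)$ as a $\Gm$-algebra by left translation.
Right translations are automorphisms of this $\Gm$-algebra,
and make it a functor $B \Gm \to \KG$.
Since $\KG$ is stable and has countable colimits,
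its objects can be tensored with spectra having countably many cells.
For a $\Gm$-spectrum $X$ whose underlying spectrum is of this kind, define
\[
\Phi (X) = \operatorname*{colim}_{B \Gm} \, (c_0 (\Gm) \otimes X) \in \KG,
\]
where the colimit uses right translation on the first factor
and the given action on the second.
Then $\Phi (X) \in \CN$ by Lemma~\ref{Closed}.
We have $\bK (c_0 (\Gm)) \simeq KU \wedge \Gm_+$,
compatibly with both translation actions.
Therefore, naturally in $X$,
\begin{equation}\label{Eq:Phi}
\bK (\Phi (X)) \simeq
\operatorname*{colim}_{B \Gm} \, (KU \wedge \Gm_+ \wedge X)
\simeq KU \wedge X.
\end{equation}
The last equivalence is induced by the action map $\Gm_+ \wedge X \to X$,
and carries left translation to the given action on $X$.
So $\Phi (Y)$ has the right K-theory.

The unit gives a morphism $\Phi (\Sph) \to \Phi (Y)$,
but to get an invariant projection we need a morphism with domain $\C$.
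Let $\Gm \times \Gm$ act on $H = l^2 (\Gm) \oplus \C$
by left and right translation on the first summand
and trivially on the second.
The multiplication representation and the projection onto $\C$
define $\Gm \times \Gm$-equivariant homomorphisms
\[
c_0 (\Gm) \longrightarrow K (H) \longleftarrow \C.
\]
The second one is an equivalence in $\KG$.
So we get a natural transformation from the functor
$c_0 (\Gm) \colon B \Gm \to \KG$ to the constant functor $\C$,
that is, a morphism $\delta \colon \Phi (\Sph) \to \C$.
Forgetting the actions, the inclusion $\C \to c_0 (\Gm)$
at the identity of $\Gm$ induces the equivalence
$KU \simeq \bK (\Phi (\Sph))$ of~(\ref{Eq:Phi}).
Its composite with $\delta$ is the class of a rank one projection.
Hence $\bK (\delta)$ is an equivalence, and sends $1$ to $1$.

Let $B$ be the pushout in $\KG$ of
\[
\C \stackrel{\delta}{\longleftarrow} \Phi (\Sph) \longrightarrow \Phi (Y).
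\]
Then $\Phi (Y) \to B$ induces an isomorphism of modules $M_* \to K_* (B)$,
under which the other morphism $\iota \colon \C \to B$ sends $1$ to $u$.
By Lemma~\ref{Closed}, the cofiber of $\iota$ is represented by
a nuclear $\Gm$-algebra $A$ satisfying the Universal Coefficient Theorem.
Apply Lemma~\ref{Extension} to the connecting morphism,
which is an element of $KK_1^{\Gm} (A, \C)$.
We get an extension
\[
0 \longrightarrow K (E) \longrightarrow D
\longrightarrow A \otimes K (l^2 (\Gm)) \longrightarrow 0,
\]
in which $E$ is a Hilbert space with an invariant unit vector.
Let $q \in K (E)$ be the corresponding rank one projection.
The triangle of this extension and the triangle $\C \to B \to A$
have the same connecting morphism, up to a sign
which can be absorbed into the identification of the third terms.
So there is an equivalence $B \simeq D$ which carries $\iota$
to the homomorphism $\lambda \mapsto \lambda q$.
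The algebra $D$ is nuclear and satisfies the Universal Coefficient Theorem,
since this is true of the ideal and the quotient.
\end{proof}

\section{Actions on Kirchberg algebras}\label{Sec:PI}

We need two results from~\cite{BKP}.
Proposition~4.1 there provides a functor $F$ from C*-algebras
to unital C*-algebras, with a natural homomorphism $D \to F (D)$
which is a KK-equivalence.
Proposition~4.2 there provides, for every unital $\Gm$-algebra,
an equivariant unital homomorphism to a purely infinite simple $\Gm$-algebra
which is a KK-equivalence.
Both constructions preserve separability, nuclearity,
and the Universal Coefficient Theorem,
and both homomorphisms are injective by construction.

\begin{prp}\label{Lift}
Let $A$ be a UCT Kirchberg algebra, let $\Gm$ be a countable group,
and let $\rho \colon \Gm \to \Aut (K_* (A))$ be a homomorphism.
Set $u = [1_A]$ if $A$ is unital, and $u = 0$ otherwise.
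Suppose that $(K_0 (A), u)$ and $(K_1 (A), 0)$ have realizations.
Then there is an action $\alpha \colon \Gm \to \Aut (A)$ such that
$(\alpha_{\gm})_* = \rho (\gm)$ for all $\gm \in \Gm$.
\end{prp}

\begin{proof}
Let $D$ and $q$ be as in Proposition~\ref{ExistAlg}.
By functoriality, $F (D)$ is a unital $\Gm$-algebra
and $D \to F (D)$ is equivariant.
The second construction now gives a UCT Kirchberg algebra $B$
with an action of $\Gm$, and an equivariant embedding $D \to B$
which is an isomorphism on K-theory.
If $A$ is unital, set $A' = q B q$.
Otherwise, set $A' = B \otimes K (l^2)$,
with the trivial action on the second factor.
In both cases $A'$ is a UCT Kirchberg algebra with an action of $\Gm$.
We have an isomorphism of graded modules $K_* (A) \to K_* (A')$,
which in the unital case sends $[1_A]$ to $[1_{A'}]$.
By the classification theorem, it is induced by an isomorphism $A \to A'$.
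Use this isomorphism to transfer the action to $A$.
\end{proof}

\begin{thm}\label{Main}
Let $A$ be a UCT Kirchberg algebra, unital or not.
Let $n$ and $e$ be positive integers such that
$K_0 (A)$ and $K_1 (A)$ have rank at most $n$,
and $e$ annihilates their torsion subgroups.
Set $m = e \prod_{p \leq n} p^{n^2}$, and let
\[
\Gm = \{ \gm \in \Aut (K_* (A)) \colon
 {\mbox{$\gm$ induces the identity on $K_* (A) / m K_* (A)$}} \}.
\]
Then there is a homomorphism $\alpha \colon \Gm \to \Aut (A)$
such that $(\alpha_{\gm})_* = \gm$ for all $\gm \in \Gm$.
If the torsion subgroup of $K_* (A)$ is finite,
in particular if $K_* (A)$ is finitely generated,
then $\Gm$ has finite index in $\Aut (K_* (A))$.
\end{thm}

\begin{proof}
For $\gm \in \Gm$, the range of $\gm - 1$ lies in the torsion free group
$m K_* (A)$.
So $\Gm$ acts faithfully on the finite dimensional vector space
$K_* (A) \otimes \Q$, and is therefore countable.
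Now combine Theorem~\ref{MooreRank} and Proposition~\ref{Lift}.
If the torsion subgroup is finite, then $K_* (A) / m K_* (A)$ is finite,
which gives the last statement.
\end{proof}

\begin{cor}\label{Split}
Let $A$ be a UCT Kirchberg algebra such that $K_0 (A)$ and $K_1 (A)$
are torsion free, have rank at most $n$, and are divisible by $n!$.
Then the homomorphism $\Aut (A) \to \Aut (K_* (A))$ has a section.
\end{cor}

\begin{proof}
Take $e = 1$ in Theorem~\ref{Main}.
Then $m K_* (A) = K_* (A)$.
\end{proof}

Thus, if $K_* (A)$ is torsion free of finite rank,
the splitting problem has a positive solution
for the tensor product of $A$ with a UHF algebra
involving only finitely many primes.

Here is the result for K-groups of arbitrary rank.

\begin{thm}\label{MainCd}
Let $d \geq 1$, and let $m$ be a positive multiple of
\[
m_d = \prod_{2 p - 2 \leq d} p^{d - 2 p + 3}.
\]
Let $A$ be a UCT Kirchberg algebra such that $m$ annihilates
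the $p$-primary torsion of $K_* (A)$ for every $p$ dividing $m_d$.
Let $\Gm$ be a countable group of cohomological dimension at most $d$.
Then every homomorphism $\Gm \to \Aut (K_* (A))$
which induces the trivial action on $K_* (A) / m K_* (A)$
lifts to an action of $\Gm$ on $A$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{MooreCd} and Proposition~\ref{Lift}.
\end{proof}

As in~\cite{BKP}, duality turns a lifting theorem
into a realization theorem for equivariant K-theory.
We identify the representation ring $R (\T^d)$ with $\Z [\Z^d]$,
and let $I$ be its augmentation ideal.

\begin{cor}\label{Tori}
Let $M_* = M_0 \oplus M_1$ be a countable graded $R (\T^d)$-module
which is torsion free as an abelian group
and satisfies $I M_* \subset m_d M_*$.
Then there is an action of $\T^d$ on a unital UCT Kirchberg algebra $A$
such that $K_*^{\T^d} (A) \cong M_*$ as graded $R (\T^d)$-modules.
\end{cor}

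\begin{proof}
Choose a unital UCT Kirchberg algebra $B$
with $K_* (B) \cong M_*$ and $[1_B] = 0$.
Theorem~\ref{MainCd} gives an action $\beta$ of $\Z^d$ on $B$
which induces the module structure.
After tensoring with the Bernoulli shift on
$\bigotimes_{\Z^d} \CO_{\infty} \cong \CO_{\infty}$,
we may assume that $\beta$ is pointwise outer.
Then $A = C^* (\Z^d, B, \beta)$ is simple and purely infinite~\cite{KK}.
Being an iterated crossed product by $\Z$,
it is nuclear and satisfies the Universal Coefficient Theorem.
By Lemma~4.4 of~\cite{BKP}, the equivariant K-theory of the dual action
is isomorphic to $K_* (B)$ as a module over $\Z [\Z^d]$.
\end{proof}

\section{Two explicit examples}\label{Sec:Ex}

In low rank one can do better than the level in Theorem~\ref{Main}.

\begin{exa}\label{Rank2}
Let $A$ be the nonunital UCT Kirchberg algebra with
$K_0 (A) = \Z^2$ and $K_1 (A) = 0$.
The group $\GL_2 (\Z)$ acts on the punctured torus
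$X = (\R^2 / \Z^2) \setminus \{ 0 \}$.
This space is homotopy equivalent to a wedge of two circles,
and $H_1 (X)$ is the standard module.
So the desuspension of the fiber of $\Sigma^{\infty} X_+ \to \Sph$,
with the zero map as unit, is a realization of $(\Z^2, 0)$.
By Proposition~\ref{Lift}, the map $\Aut (A) \to \GL_2 (\Z)$ has a section.
The same holds for the unital algebra
with these K-groups and $[1_A] = 0$.
\end{exa}

\begin{exa}\label{Rank3}
Let $A$ be any UCT Kirchberg algebra with
$K_0 (A) = \Z^3$ and $K_1 (A) = 0$.
Theorem~\ref{Main} gives the level $6^9$.
However, the kernel of $\GL_3 (\Z) \to \GL_3 (\Z / 4 \Z)$ is torsion free,
and so has cohomological dimension $3$
by the theorem of Borel and Serre~\cite{BoS}.
Its subgroups have cohomological dimension at most $3$, and $m_3 = 4$.
By Theorem~\ref{MainCd}, the map $\Aut (A) \to \Aut (K_* (A))$
splits over the group of automorphisms which are trivial modulo $4$.
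\end{exa}

\begin{thebibliography}{99}

\bibitem{Ar} D.~Arlettaz,
\emph{The order of the differentials in the Atiyah--Hirzebruch
spectral sequence}, K-Theory \textbf{6} (1992), 347--361.

\bibitem{BS} S.~Barlak and G.~Szab\'{o},
\emph{Rokhlin actions of finite groups on UHF-absorbing C*-algebras},
arXiv:1403.7312.

\bibitem{BKP} D.~J.~Benson, A.~Kumjian, and N.~C.~Phillips,
\emph{Symmetries of Kirchberg algebras},
Canad.\ Math.\ Bull.\ \textbf{46} (2003), 509--528; arXiv:math/0302273.

\bibitem{BoS} A.~Borel and J.-P.~Serre,
\emph{Corners and arithmetic groups},
Comment.\ Math.\ Helv.\ \textbf{48} (1973), 436--491.

\bibitem{BEL} U.~Bunke, A.~Engel, and M.~Land,
\emph{A stable $\infty$-category for equivariant KK-theory},
arXiv:2102.13372.

\bibitem{Cs} G.~Carlsson,
\emph{A counterexample to a conjecture of Steenrod},
Invent.\ Math.\ \textbf{64} (1981), 171--174.

\bibitem{Ct} H.~Cartan,
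\emph{Alg\`{e}bres d'Eilenberg--Mac Lane et homotopie},
S\'{e}minaire Henri Cartan, 1954/55.

\bibitem{Ck} G.~Cooke,
\emph{Replacing homotopy actions by topological actions},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{237} (1978), 391--406.

\bibitem{De} P.~Deligne,
\emph{Extensions centrales non r\'{e}siduellement finies
de groupes arithm\'{e}tiques},
C.~R.\ Acad.\ Sci.\ Paris S\'{e}r.~A \textbf{287} (1978), 203--208.

\bibitem{GS} J.~Gabe and G.~Szab\'{o},
\emph{The dynamical Kirchberg--Phillips theorem},
Acta Math.\ \textbf{232} (2024), 1--77.

\bibitem{Ho} R.~Holzsager,
\emph{Stable splitting of $K (G, 1)$},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{31} (1972), 305--306.

\bibitem{Ka} T.~Katsura,
\emph{A construction of actions on Kirchberg algebras which induce
given actions on their K-groups},
J.~reine angew.\ Math.\ \textbf{617} (2008), 27--65.

\bibitem{Kr} E.~Kirchberg,
\emph{The classification of purely infinite C*-algebras
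using Kasparov's theory}, manuscript, 1994.

\bibitem{KK} A.~Kishimoto and A.~Kumjian,
\emph{Crossed products of Cuntz algebras by quasi-free automorphisms},
Fields Inst.\ Commun.\ \textbf{13} (1997), 173--192.

\bibitem{Kt} K.~Kitamura,
\emph{Actions of tensor categories on Kirchberg algebras},
arXiv:2405.18429.

\bibitem{Lz} M.~Lazard,
\emph{Groupes analytiques $p$-adiques},
Publ.\ Math.\ IH\'{E}S \textbf{26} (1965).

\bibitem{Me0} R.~Meyer,
\emph{Equivariant Kasparov theory and generalized homomorphisms},
K-Theory \textbf{21} (2000), 201--228.

\bibitem{Me} R.~Meyer,
\emph{On the classification of group actions on C*-algebras
up to equivariant KK-equivalence}, arXiv:1906.11163.

\bibitem{MN} R.~Meyer and R.~Nest,
\emph{The Baum--Connes conjecture via localisation of categories},
Topology \textbf{45} (2006), 209--259.

\bibitem{Ph} N.~C.~Phillips,
\emph{A classification theorem for nuclear purely infinite
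simple C*-algebras}, Doc.\ Math.\ \textbf{5} (2000), 49--114.

\bibitem{Se} J.-P.~Serre,
\emph{Sur la dimension cohomologique des groupes profinis},
Topology \textbf{3} (1965), 413--420.

\bibitem{Sp} J.~Spielberg,
\emph{Non-cyclotomic presentations of modules and prime-order
automorphisms of Kirchberg algebras},
J.~reine angew.\ Math.\ \textbf{613} (2007), 211--230.

\bibitem{Th} K.~Thomsen,
\emph{Equivariant KK-theory and C*-extensions},
K-Theory \textbf{19} (2000), 219--249.

\end{thebibliography}

\end{document}
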